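# The optimal excision theorem in cyclic homology and the Kaygun–Khalkhali conjectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the obstruction $E$ to excision in cyclic homology satisfies $n!\,S^n=0:HC_{3n}(E)\to HC_n(E)$. This holds over $\mathbb Z$, for pure extensions of algebras in any additive monoidal category with an additive trace functor. Both the coefficient $n!$ and the exponent $n$ are optimal, already for ordinary rings. As an application we settle, over every field, the two conjectures of Kaygun and Khalkhali on excision in periodic Hopf cyclic homology.

## 1. Introduction

### Known results

Wodzicki [W] proved that an algebra $I$ over a field satisfies excision in cyclic homology exactly when it is H-unital, that is, when its bar complex is acyclic. Cuntz and Quillen [CQ2] proved that periodic cyclic homology always satisfies excision in characteristic zero. Puschnigg [P] showed, in characteristic zero, that the connecting map sends classes from $HC^n(I)$ to classes from $HC^{3n+3}(A/I)$, and that this is optimal; see also Meyer [M1].

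The Cuntz–Quillen theorem has been extended to $\mathbb Q$-linear symmetric tensor categories [CV] and to base rings containing $\mathbb Q$ [Mo, LT]. Voigt [V] proved it for his equivariant theory for groups and for quantum groups with Haar integrals. Meyer [M2] extended Wodzicki's theorem to pure extensions in symmetric monoidal categories.

Hopf cyclic theory involves categories without a symmetry, and Hopf algebras without integrals. Kaygun and Khalkhali [KK] proved Wodzicki-type theorems for module coalgebras and comodule algebras. They conjectured the corresponding Cuntz–Quillen theorems [KK, §§4, 7]. To my knowledge these conjectures have remained open, and the denominators needed in the Cuntz–Quillen theorem have not been determined, even for rings.

### The setting

Let $\mathcal C$ be an additive monoidal category with biadditive tensor product, which we may assume strict. Let $k$ be a commutative ring, and let $\mathcal A$ be the category of $k$-modules or its opposite. The second choice covers cohomology.

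A *trace functor* [Ka, HKS] is, in this paper, an additive functor $F:\mathcal C\to\mathcal A$ with natural maps $\tau_{U,V}:F(U\otimes V)\to F(V\otimes U)$ satisfying
$$\tau_{V,U}\tau_{U,V}=1,\qquad \tau_{U\otimes V,W}=\tau_{V,W\otimes U}\,\tau_{U,V\otimes W}.$$

Algebras in $\mathcal C$ need not be unital, and $A^+=\mathbf 1\oplus A$. Using $\tau$ to rotate factors, one defines $b$, $b'$, the signed cyclic operator $t$ and its norm $N$ as usual [L]. The mixed complex of $A$ is
$$M(A)_n=F(A^{\otimes n+1})\oplus F(A^{\otimes n}),$$
$$\partial(x,x')=(bx+(1-t)x',\,-b'x'),\qquad B(x,x')=(0,Nx),$$
with the second summand omitted for $n=0$. It defines $HH$, $HC$, the periodicity operator $S$, and $HP$. For $HP$ we use the product totalization in $\mathcal A$. In the cohomological case this gives the usual $HP^*=\varinjlim_S HC^*$.

An *extension* is a sequence of algebra maps $I\to A\xrightarrow{\pi}Q$ in which $I$ is a kernel of $\pi$ in $\mathcal C$. It is *pure* if
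$$0\to F(I\otimes W)\to F(A\otimes W)\to F(Q\otimes W)\to0$$
is exact for every tensor product $W$, possibly empty, of copies of $I,A,Q$. Extensions that split in $\mathcal C$ are pure.

For a pure extension, $M(I)\to M(A)$ is monic and $M(A)\to M(Q)$ is epic, as one sees by changing one factor at a time. The obstruction to excision is the mixed complex
$$E=\ker\big(M(A)\to M(Q)\big)\big/M(I).$$

If $W$ is a complex with an action of the cyclic group $C_m=\langle t\rangle$, let $\operatorname{Ind}W$ be the cone of $1-t:W\to W$, made into a mixed complex by $B=1+t+\dots+t^{m-1}$.

### Results

**Theorem A.** *For every trace functor and every pure extension, the following hold.*

1. *$E$ is quasi-isomorphic to a filtered mixed complex $\mathrm{Fil}^1\supset\mathrm{Fil}^2\supset\cdots$, where $\mathrm{Fil}^m$ is concentrated in degrees $\ge m$ and $\mathrm{Fil}^m/\mathrm{Fil}^{m+1}\simeq\operatorname{Ind}W_m$ for a complex $W_m$ with $C_m$-action.*
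2. *The map $n!\,S^n:HC_{3n}(E)\to HC_n(E)$ is zero for every $n\geq 0$.*
3. *If $k\supset\mathbb Q$, then $HP(E)=0$. Hence $HP(I)\to HP(A)\to HP(Q)$ extends to a natural six-term exact sequence.*

**Theorem B (optimality).** *Let $n\ge1$, let $Q=\mathbb Z[x_1^{\pm1},\dots,x_{3n}^{\pm1}]$, and let $A=\bigoplus_{r\ge1}Q^{\otimes r}\to Q$ be the canonical surjection from the tensor ring. Form $E$ using ordinary cyclic complexes over $\mathbb Z$. For integers $c\ne0$ and $j\ge0$, the map*
$$c\,S^j:HC^n(E;\mathbb Z)\to HC^{n+2j}(E;\mathbb Z)$$
*is zero if and only if $n!$ divides $c$ and $j\ge n$.*

The exponent agrees with Puschnigg's estimate in characteristic zero. The coefficient $n!$ gives the exact denominators.

**Theorem C.** *Over a field of characteristic $p>0$, an algebra satisfies excision in periodic cyclic homology, for all extensions in which it is the ideal, if and only if it is H-unital.*

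**Theorem D.** *Let $\mathcal H$ be a Hopf algebra with bijective antipode over a field $k$, and let $Z$ be any stable anti-Yetter–Drinfeld module. Consider Hopf cyclic theory with coefficients in $Z$ for either*

*(a) an extension $0\to K\to C\to C/K\to0$ of $\mathcal H$-module coalgebras, or*

*(b) an extension $0\to J\to A\to A/J\to0$ of $\mathcal H$-comodule algebras.*

1. *If $\operatorname{char}k=0$, every pure extension gives a six-term exact sequence in the periodic theory. In (a) it suffices that $C/K$ or $Z$ be a projective module. In (b) it suffices that $J$ be an injective or a projective comodule.*
2. *In any characteristic, suppose that $C$ and $C/K$ are projective and that $C/K$ is H-counital. Then excision holds in the Hochschild, cyclic and periodic theories.*
3. *If $\operatorname{char}k=p>0$, assertion 1 fails in both cases, already for $\mathcal H=Z=k$.*

The coalgebra conjecture of [KK] is printed with an H-counitality hypothesis, although the remark before it proposes dropping that hypothesis. Theorem D decides both readings:

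| Conjecture of [KK] | Characteristic $0$ | Characteristic $p$ |
|---|---|---|
| Module coalgebras, as printed | true | true |
| Module coalgebras, without H-counitality | true | false |
| Comodule algebras | true | false |

Part 2 also removes from the main theorem of [KK] the assumption that the coefficients have finite projective dimension.

### The method

We do not use the Cuntz–Quillen theorem. We take the bar–cobar resolution of $A$ and kill the generators $[a_1|\cdots|a_r]$ whose *last* letter lies in $I$. The resulting dg algebra computes $M(A)/M(I)$, essentially because subdividing a circle does not change its homology.

The idea that such a cofibre is governed by a connective ring is due to Land and Tamme [LT]. Our construction is an elementary counterpart of theirs. The $X$-complex comes from [Q, CQ1], and the use of a weight filtration goes back to Goodwillie [G]. Theorem B uses Quillen's cochain calculus [Q] and a cubic equation suggested by the Fedosov product of [CQ1].

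## 2. Preliminaries

We adjoin formal countable direct sums to $\mathcal C$, and extend $\otimes$ and $F$ so that they preserve these sums. All dg algebras are nonnegatively graded chain complexes. We extend $F$ and $\tau$ with Koszul signs, and $M$ by totalization.

We write morphisms using elements and "monomials". Each formula stands for a matrix of structure maps and rotations between direct summands. No permutation of factors other than a rotation is used.

We will use the following filtration principle. Suppose a complex in $\mathcal A$ is, as a graded object, a sum $\bigoplus_{s\ge0}Y_s$, and that its differential does not increase $s$. If the associated graded complex is acyclic, so is the complex. This follows from the mapping telescope, since countable sums are exact in both choices of $\mathcal A$.

For a dg algebra $(\Lambda,\delta)$ put
$$X_0=F(\Lambda),\qquad X_1=\operatorname{coker}\big(b:F(\Lambda^+\otimes\Lambda\otimes\Lambda)\to F(\Lambda^+\otimes\Lambda)\big).$$
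Write elements of $X_1$ as $x\,dy$, so that $x\,d(yz)=xy\,dz\pm zx\,dy$. Let $X(\Lambda)$ be the cone of
$$\bar b:X_1\to X_0,\qquad x\,dy\mapsto[x,y],$$
with $B(x)=dx$. It is a quotient mixed complex of $M(\Lambda)$.

**Lemma 2.1.** *Suppose the graded algebra underlying $\Lambda$ is $TU=\bigoplus_{r\ge1}U^{\otimes r}$. Then $X_1=F(\Lambda^+\otimes U)$, and $M(\Lambda)\to X(\Lambda)$ is a quasi-isomorphism.*

*Proof.* First forget $\delta$. The normalized bar resolution $\Lambda^+\otimes\Lambda^{\otimes\bullet}\otimes\Lambda^+$ has the subcomplex
$$\Lambda^+\otimes U\otimes\Lambda^+\to\Lambda^+\otimes\Lambda^+.$$
Both are resolutions of $\Lambda^+$ by free bimodules, split exact over $\mathcal C$. So the inclusion is a homotopy equivalence of complexes of bimodules.

Apply the additive functor taking a bimodule $Y$ to the cokernel of the commutator map $F(\Lambda\otimes Y)\to F(Y)$. It takes $\Lambda^+\otimes V\otimes\Lambda^+$ to $F(\Lambda^+\otimes V)$. After removing the summand $F(\mathbf 1)$, we find that the complex $F(\Lambda^+\otimes U)\to F(\Lambda)$ includes quasi-isomorphically into $M(\Lambda)$. This gives both assertions for $\delta=0$. Restoring $\delta$ gives a map of first-quadrant bicomplexes, which is therefore a quasi-isomorphism. ∎

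Let $\operatorname{Bar}A=\bigoplus_{r\ge1}A[1]^{\otimes r}$ be the bar coalgebra, and put $\operatorname{Bar}^+A=\mathbf 1\oplus\operatorname{Bar}A$. For a dg coalgebra $L$, let $\operatorname{Cob}L=T(L[-1])$ be the cobar algebra. Put $PA=\operatorname{Cob}\operatorname{Bar}A$.

A monomial of $PA$ is a word in $A$ divided into nonempty *blocks*. The differential is the sum of the bar differential inside the blocks and all ways of cutting one block in two.

**Lemma 2.2.** *The natural maps $M(A)\leftarrow M(PA)\to X(PA)$ are quasi-isomorphisms.*

*Proof.* The one-letter words form a subcomplex of $PA$ mapping identically to $A$. Filter the quotient by the number $\ell\ge2$ of letters. Each of the $\ell-1$ gaps is either cut or uncut, so the graded piece is $A^{\otimes\ell}$ tensored with $\ell-1$ copies of the contractible complex $\mathbb Z\to\mathbb Z$.

The filtration is degreewise split with contractible quotients. Hence $PA/A$ is the direct sum of these quotients, and $PA\to A$ is a homotopy equivalence. So are its tensor powers, which proves the assertion for the first map. For the second, use Lemma 2.1. ∎

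## 3. Proof of Theorem A

### 3.1. Reduction to a split dg extension

Up to a shift, $E$ is naturally quasi-isomorphic to the total complex of $M(I)\to M(A)\to M(Q)$. We may therefore replace this sequence by a termwise quasi-isomorphic one.

The cone of the inclusion of an ideal is a dg algebra in degrees $0$ and $1$. Define
$$A'=\operatorname{cone}(0\times I\to A\times_QA),\qquad Q'=\operatorname{cone}(I\to A),$$
where $A\times_QA\cong A\oplus I$. The second projection $A'\to Q'$ is degreewise split, with kernel $I\times0$.

The first projection $A'\to A$ and the map $Q'\to Q$ form a map of extensions which is the identity on $I$. The former is a homotopy equivalence. By purity, applied one factor at a time, each $F(Q'^{\otimes r})\to F(Q^{\otimes r})$ is a quasi-isomorphism.

We may thus assume that $I\to A\to Q$ is an extension of dg algebras with $A=I\oplus Q$ as graded objects. By Lemma 2.2,
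$$E\simeq\ker\big(X(PA)\to X(PQ)\big)/X(PI).\tag{1}$$

### 3.2. Killing the words that end in the ideal

The words of $\operatorname{Bar}A$ whose last letter lies in $I$ form a subcomplex and a coideal. Let
$$L=\operatorname{Bar}^+A\otimes Q[1]$$
be the quotient dg coalgebra, and put $R=\operatorname{Cob}L$. There are degreewise split surjections of dg algebras $PA\to R\to PQ$, and $PI\to R$ is zero.

**Proposition 3.1.** *The map $X(PA)/X(PI)\to X(R)$ is a quasi-isomorphism.*

*Proof.* Write a monomial of $X(PA)$ around a circle, each letter lying in $I$ or in $Q$. The cuts between blocks are the vertices of a cell decomposition of the circle, and the blocks are its edges. A monomial of $X_0$ has a distinguished vertex, where it starts. A monomial of $X_1$ has a distinguished edge, which carries the $d$.

The map is surjective. Its kernel is spanned by the monomials having at least one letter in $Q$ and at least one block ending in $I$. We must show that this kernel is acyclic.

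Filter it by $\sum(|a|+1)$, summed over the letters. The bar differential lowers this number by one. The associated graded differential therefore consists only of $\bar b$ and the cutting of blocks. These operations preserve the cyclic sequence of *types* of the letters, where a type specifies $I$ or $Q$ and a degree.

Fix one such sequence, with $\ell$ letters and at least one letter in $Q$. Let $V_1,\dots,V_\ell\in\mathcal C$ be the corresponding homogeneous components. Let $\Gamma\subset\mathbb Z/\ell$ be the group of rotations preserving the types. Let $\Sigma_Q\ne\varnothing$ be the set of gaps immediately following a letter of $Q$.

Perform the same construction over $\mathbb Z$ with $\ell$ distinct formal letters of these types, each occurring once, in the given cyclic order. We get a bounded complex $Y$. It has one basis element for each pair consisting of a set of gaps $\Sigma\not\subset\Sigma_Q$ and a cell of the circle cut at $\Sigma$.

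The group $\Gamma$ acts on $Y$ by relabelling the letters. It permutes the basis freely, up to signs, since a nontrivial rotation moves the distinguished cell. Two basis elements describe the same summand of $X(PA)$ exactly when they differ by $\Gamma$. Thus the summand of the associated graded complex under consideration is
$$Y\otimes_{\mathbb Z\Gamma}F(V_1\otimes\dots\otimes V_\ell),$$
where $\Gamma$ acts on the second factor through $\tau$. A bounded acyclic complex of free $\mathbb Z\Gamma$-modules is contractible. So it suffices to show that $Y$ is acyclic, and for this we may forget $\Gamma$.

Let $Y_\Sigma$ be the two-term complex spanned by the cells for $\Sigma$, with differential $\bar b$. Choose $g\in\Sigma_Q$ and filter $Y$ by the cardinality of $\Sigma\setminus\{g\}$. The graded pieces are sums of cones of the maps
$$Y_\Sigma\to Y_{\Sigma\cup\{g\}},\qquad g\notin\Sigma,\quad\Sigma\not\subset\Sigma_Q,$$
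given by cutting at $g$. Here $\Sigma$ is nonempty.

Such a map sends the edge containing $g$ to $\pm e'\pm e''$, where $e',e''$ are its two halves. It sends every other cell to itself, up to sign. It is therefore injective, and its cokernel has basis $e',g$ with $\bar be'=\pm g$. The cokernel is acyclic, and hence so is $Y$. ∎

Combining this with (1), we obtain
$$E\simeq\ker\big(X(R)\to X(PQ)\big).\tag{2}$$

### 3.3. The filtration

Write $L[-1]=U_0\oplus U_1$, where $U_0$ consists of the words entirely in $Q$ and $U_1$ of the other words. A word of $U_1$ contains a letter of $I$ and ends in $Q$. It has length at least two, so *$U_1$ is concentrated in degrees $\ge1$*.

Give $U_i$ weight $i$. The ideal of $R=T(U_0\oplus U_1)$ generated by $U_1$ is the kernel of the dg map $R\to PQ$. Hence the differential of $R$ does not decrease weight.

The monomials of weight $\ge m$ therefore span a mixed subcomplex $\mathrm{Fil}^m\subset X(R)$, concentrated in degrees $\ge m$. By (2), $E\simeq\mathrm{Fil}^1$. The quotient $\mathrm{Fil}^m/\mathrm{Fil}^{m+1}$ is the weight $m$ part of $X(R,\delta_0)$, where $\delta_0$ is the weight-preserving part of the differential. Fix $m\ge1$ and denote its two terms by $X_0^m$ and $X_1^m$.

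Let $G\subset X_1^m$ be spanned by the $x\,du$ with $u\in U_0$. It is stable under $\delta_0$, because $\delta_0U_0\subset TU_0$.

If the monomial $xu$ ends in exactly $j\ge1$ factors from $U_0$, then $ux$ ends in exactly $j-1$ such factors. The formula $\bar b(x\,du)=xu\mp ux$ is thus triangular. It shows that $\bar b$ is injective on $G$, and that $\bar bG$ is complementary to the span of the monomials ending in $U_1$.

Since $B\bar b=0$, the cone of $G\xrightarrow{\cong}\bar bG$ is an acyclic mixed subcomplex. Divide by it, and put $W_m=X_0^m/\bar bG$. As graded objects,
$$X_1^m/G\;\cong\;W_m\;\cong\;F\big(((TU_0)^+\otimes U_1)^{\otimes m}\big),$$
where the first isomorphism sends $x\,du$ to $xu$ for $u\in U_1$.

By the Leibniz rule, this isomorphism sends $x\,dy$ to the class of $xy$ for *every* $y$ of weight one. It therefore commutes with $\delta_0$. It also identifies $\bar b$ with $1-t$ and $B$ with $1+t+\dots+t^{m-1}$, where $t$ rotates the $m$ factors of weight one with Koszul signs. In particular $t$ commutes with $\delta_0$. The quotient is $\operatorname{Ind}W_m$, which proves part 1.

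The cyclic complex of $\operatorname{Ind}W_m$ is the tensor product of $W_m$, over $\mathbb ZC_m$, with the standard periodic resolution of $\mathbb Z$. The operator $S$ is induced by the degree two shift of this resolution. That shift represents a class in $H^2(C_m;\mathbb Z)=\mathbb Z/m$, so $mS=0$ on $HC_*(\mathrm{Fil}^m/\mathrm{Fil}^{m+1})$.

Consequently $mS$ carries the image of $HC_*(\mathrm{Fil}^m)$ in $HC_*(\mathrm{Fil}^1)$ into the image of $HC_*(\mathrm{Fil}^{m+1})$. Applying this for $m=1,\dots,n$, we see that $n!\,S^n$ carries $HC_{3n}(\mathrm{Fil}^1)$ into the image of $HC_n(\mathrm{Fil}^{n+1})=0$. This proves part 2.

If $k\supset\mathbb Q$, part 2 shows that each tower $\{HC_{n+2j}(E),S\}_j$ is pro-zero. Its $\varprojlim$ and $\varprojlim^1$ vanish, so $HP(E)=0$. The long exact sequence of $M(A)\to M(Q)$ now gives part 3. ∎

## 4. Proof of Theorem B

Sufficiency is Theorem A for the trace functor $\operatorname{Hom}(-,\mathbb Z)$ on abelian groups, since the extension splits additively.

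For necessity, we construct an integral cyclic $n$-cocycle on $M(A)/M(I)$ that takes the value $\pm1/n!$ on the rational lift of an integral class of $Q$. Throughout this section, complexes are the ordinary ones over $\mathbb Z$.

### 4.1. A closed trace on the torus

Let $\Omega^r=Q\otimes(Q/\mathbb Z)^{\otimes r}$ be the universal differential forms on $Q$.

**Lemma 4.1.** *There are a closed graded trace $\int:\Omega^{3n}\to\mathbb Z$ and an integral periodic cycle $z=(z_{3n},z_{3n+2},\dots)$ of $M(Q)$ such that the cochain $(\varphi,0)$, where*
$$\varphi(a_0,\dots,a_{3n})=\textstyle\int a_0\,da_1\cdots da_{3n},$$
*takes the value $1$ on $z$.*

*Proof.* Write $Q=\mathbb ZG$ with $G=\mathbb Z^{3n}$. The map $(x,x')\mapsto x+1\otimes x'$ is a quasi-isomorphism from $M(Q)$ to the normalized mixed complex of the unital ring $Q$.

The latter has a direct summand spanned by the $g_0\otimes\dots\otimes g_r$ with $g_0\cdots g_r=1$. Write $g_i=h_{i-1}^{-1}h_i$, with cyclic indices, and send this tensor to the class of $h_0\wedge\dots\wedge h_r$ in the coinvariants
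$$O_r=\big(\textstyle\bigwedge^{r+1}_{\mathbb Z}\mathbb ZG\big)_G.$$

As $G$ is torsion-free, it acts freely on its nonempty finite subsets. So $\bigwedge^{\bullet+1}\mathbb ZG$, the oriented chain complex of the simplex with vertex set $G$, is a free resolution of $\mathbb Z$. Our map comes from a comparison of free resolutions and is therefore a quasi-isomorphism. In positive degrees it kills the tensors with $g_0=1$, so it kills the image of $B$. It is thus a quasi-isomorphism of mixed complexes if $O$ is given $B=0$.

Since $H_{3n}(O)=H_{3n}(G)=\mathbb Z$, we can choose a cycle and a cocycle of $O$ in degree $3n$ with pairing $1$. Quasi-isomorphisms preserve negative cyclic homology, so the class of the cycle lifts to some $z$ of the stated form.

The cocycle pulls back to a normalized Hochschild cocycle $\varphi$, extended by zero on the other summands. It vanishes when $a_0=1$. Such a cocycle is the same thing as a closed graded trace on $\Omega^{3n}$. ∎

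Extend $\int$ by zero to forms of other degrees.

### 4.2. Quillen's cochain calculus

Let $\mathcal K=\operatorname{Hom}(\operatorname{Bar}^+A,\Omega)$ be the convolution algebra, with Koszul signs. A map $A^{\otimes r}\to\Omega^s$ has *arity* $r$ and parity $r+s$. Brackets denote graded commutators.

The algebra $\mathcal K$ has anticommuting odd derivations
$$\delta f=-(-1)^{|f|}fb',\qquad df=d\circ f,$$
both of square zero. It also has the even derivation $e$ given by multiplication by the form degree. This satisfies $e\delta=\delta e$ and $ed=de+d$.

For $f,g\in\mathcal K$, define functionals on nonempty words by $\langle f\rangle=\int f$ and
$$\langle f,g\rangle(a_0,\dots,a_r)=\sum_{0\le i\le j\le r}\pm\int f(a_{j+1},\dots,a_r,a_0,\dots,a_i)\,g(a_{i+1},\dots,a_j).$$
The sign is the Koszul sign $(-1)^{(j+1)(r-j)+|g|(r-j+i+1)}$. Thus we cut the cyclic word into two arcs and apply $f$ to the arc containing $a_0$. The following rules hold (compare [Q]):

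* **(R1)** $\langle fg,h\rangle=\langle f,gh\rangle+(-1)^{|f|(|g|+|h|)}\langle g,hf\rangle$.
* **(R2)** $\langle f\rangle N=\langle f,1\rangle$ and $\langle f,g\rangle(1-t)=\langle[f,g]\rangle$.
* **(R3)** $\langle f,g\rangle b=-(-1)^{|f|+|g|}\big(\langle\delta f,g\rangle+(-1)^{|f|}\langle f,\delta g\rangle\big)$.
* **(R4)** $\langle df\rangle=0$ and $\langle df,g\rangle+(-1)^{|f|}\langle f,dg\rangle=0$.
* **(R5)** $\langle ef,g\rangle+\langle f,eg\rangle=3n\langle f,g\rangle$.

For (R1), separate the terms according to whether $a_0$ lies in the arc of $f$ or of $g$. The first part of (R2) is the definition. For the second, $\langle f,g\rangle t$ is the same sum with $a_r$ marked in place of $a_0$. The difference consists of the terms whose $f$-arc starts at $a_0$, minus those whose $f$-arc ends at $a_r$.

For (R3), the two letters multiplied by $b$ lie together in one of the two arcs. Finally, (R4) and (R5) say that $\int$ is closed and supported in degree $3n$.

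### 4.3. A cubic equation

**Lemma 4.2.** *There is an odd element $\theta=\sum_{r\ge1}\theta_r\in\mathcal K$, with $\theta_r:A^{\otimes r}\to\Omega^{3r-3}$ and $\theta_1=\pi$, which vanishes whenever its last argument lies in $I$ and satisfies*
$$\delta\theta+\theta^2+(d\theta)^3=0.\tag{3}$$

*Proof.* Let $V$ be a $Q$-bimodule. In the Hochschild complex $\operatorname{Hom}(A^{\otimes\bullet},V)$, let $C^\bullet$ be the subcomplex of cochains vanishing when the last argument lies in $I$, with $C^0=V$. The quotient has terms $\operatorname{Hom}(A^{\otimes r-1}\otimes I,V)$ and cohomology $\operatorname{Ext}^{r-1}_{A^+}(I,V)$.

Since $A^+$ is a free ring, its Hochschild cohomology vanishes in degrees $\ge2$. The standard resolution of the left module $Q$ over the tensor ring $A^+$ is
$$0\to A^+\otimes Q\otimes Q\to A^+\otimes Q=A\xrightarrow{\pi}Q\to0.$$
So $I$ is a free left $A^+$-module. The long exact sequence now gives $H^{r+1}(C^\bullet)=0$ for $r\ge2$.

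For any odd $\theta$, put $y=d\theta$, $D=\delta+[\theta,-]$ and $\kappa=\delta\theta+\theta^2+y^3$. Direct expansion gives $Dy=-d\kappa$ and $D\kappa=D(y^3)$. Hence
$$D\kappa=-\big(d\kappa\,y^2+y\,d\kappa\,y+y^2\,d\kappa\big).\tag{4}$$

Suppose that $r\ge2$ and that $\theta=\theta_1+\dots+\theta_{r-1}$ has been chosen so that $\kappa$ vanishes in arities $\le r$. For $r=2$ this holds because $\pi$ is a homomorphism.

The component $\kappa_{r+1}$ lies in $C^{r+1}$ for $V=\Omega^{3r-3}$. In arity $r+2$, equation (4) reads $\delta\kappa_{r+1}+[\theta_1,\kappa_{r+1}]=0$. The operator $\delta+[\theta_1,-]$ is the Hochschild coboundary, up to sign. So there is $\theta_r\in C^r$ with
$$\delta\theta_r+[\theta_1,\theta_r]=-\kappa_{r+1}.$$
Adding $\theta_r$ to $\theta$ makes $\kappa$ vanish in arities $\le r+1$. ∎

### 4.4. The factorial

Fix such a $\theta$, and keep the notation $y$ and $D$. Then $y$ is even and $Dy=dy=0$. For $f\in\mathcal K$ of pure parity, define
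$$\beta f=Df+df\,y^2+y\,df\,y+y^2\,df,$$
$$\Phi(f)=\big(\langle\theta,f\rangle,\;(-1)^{|f|}\langle f\rangle\big).$$
We regard $\Phi(f)$ as a cochain on $M(A)$. We claim that
$$\Phi(f)\,\partial=-(-1)^{|f|}\Phi(\beta f).\tag{5}$$

By (R1) and (R4), we have $\langle\theta^2,f\rangle=\langle\theta,[\theta,f]\rangle$ and $\langle y^3,f\rangle=\langle\theta,\beta f-Df\rangle$. By (R3) and (3), the first component of the left side of (5) is therefore
$$(-1)^{|f|}\big(\langle\delta\theta,f\rangle-\langle\theta,\delta f\rangle\big)=-(-1)^{|f|}\langle\theta,\beta f\rangle.$$
By (R2), the second component is $\langle[\theta,f]\rangle+\langle\delta f\rangle=\langle Df\rangle$. This equals $\langle\beta f\rangle$, because $\beta f-Df$ is $d$-exact. So (5) holds.

Put $\nu=e\theta$, so that $ey=d\nu+y$. Applying $e$ to (3) gives $\beta\nu=-3y^3$. Hence, for $s\ge0$,
$$\beta(y^s)=0,\qquad\beta(\nu y^s)=-3y^{s+3}.\tag{6}$$
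Also, by (R1), (R4) and (R5),
$$\begin{aligned}\langle\nu y^s,1\rangle&=\langle\nu,y^s\rangle+\sum_{a+a'=s-1}\langle\theta,y^a\,d\nu\,y^{a'}\rangle\\&=\langle e\theta,y^s\rangle+\langle\theta,e(y^s)-sy^s\rangle\\&=(3n-s)\langle\theta,y^s\rangle.\end{aligned}\tag{7}$$

For $0\le i\le n$, define
$$\psi_i=\Phi(y^{3i})=\big(\langle\theta,y^{3i}\rangle,0\big),\qquad\eta_i=-\tfrac13\Phi(\nu y^{3i}).$$
These are integral cochains, since $\theta$ takes values in forms of degree divisible by $3$. Counting form degrees shows that they are supported in degrees $n+2i$ and $n+2i+1$ respectively. They vanish on $M(I)$, because $\theta$ vanishes on words in $I$.

Equations (5)–(7) and (R2) give $\psi_i\partial=0=\psi_iB$ and, for $i<n$,
$$\eta_i\,\partial=\psi_{i+1},\qquad\eta_iB=(n-i)\,\psi_i.$$
Thus $\psi_{i+1}=-(n-i)S\psi_i$ in $HC^*(M(A)/M(I);\mathbb Z)$. Only $\theta_1$ contributes to $\psi_n$, so $\psi_n=\pm\pi^*(\varphi,0)$. We conclude that
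$$n!\,S^n\psi_0=\pm\pi^*(\varphi,0).\tag{8}$$

By Theorem A(3) for $F=-\otimes\mathbb Q$, the class of $z$ lifts to a periodic class $\tilde z$ of $(M(A)/M(I))\otimes\mathbb Q$. By (8), $\psi_0(\tilde z)=\pm1/n!$.

Now suppose that $cS^j$ kills the restriction of $\psi_0$ to $E$. The sequence
$$0\to E\to M(A)/M(I)\to M(Q)\to0$$
is degreewise split. Hence $cS^j\psi_0=\pi^*\chi$ for some $\chi\in HC^{n+2j}(Q;\mathbb Z)$. Pairing with $\tilde z$ gives
$$\chi(z)=\pm c/n!.$$
The left side is an integer, so $n!$ divides $c$. It is nonzero, and $z$ has no components below degree $3n$. So $n+2j\ge3n$, that is, $j\geq n$. ∎

## 5. H-unital ideals and positive characteristic

First let $A=I\times Q$, where $Q$ has zero multiplication. A word ending in $Q$ factors uniquely into words of the form $I\cdots IQ$. The coproduct of $L$ cuts only between these factors, and the differential acts only inside them. Hence $L=\operatorname{Bar}Y$, where
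$$Y=\operatorname{Bar}^+I\otimes Q=Q\oplus(\operatorname{Bar}I\otimes Q)$$
has zero multiplication. By (2) and Lemma 2.2,
$$E\simeq\ker\big(M(Y)\to M(Q)\big).\tag{9}$$

**Proposition 5.1.** *Let $I\to A\to Q$ be an extension that splits in $\mathcal C$. If $\operatorname{Bar}I\otimes Q$ is contractible, then $E$ is acyclic for every trace functor.*

*Proof.* Filter $E$ by the number of letters from $Q$. This filtration is finite in each degree. Every product except $I\otimes I\to I$ lowers that number. So the associated graded complex is the complex $E$ for $I\times Q$ with zero multiplication on $Q$. It is acyclic by (9), since $Y\to Q$ is a homotopy equivalence. ∎

*Proof of Theorem C.* If $I$ is H-unital over a field, then $\operatorname{Bar}I$ is contractible and Proposition 5.1 applies.

Otherwise the complex $\operatorname{Bar}I$ has a direct summand $k[r]$. Take $Q=k$ with zero multiplication, and $A=I\times Q$. The right side of (9) then has $M(k[r])$ as a retract, where $k[r]$ has zero multiplication.

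The tensors with $p$ factors form a direct summand $\operatorname{Ind}W$ of $M(k[r])$, with $W$ a one-dimensional representation of $C_p$. In characteristic $p$ we have $t=1$ and $N=p=0$ on $W$. Both differentials of this summand vanish, so $HP(E)\ne0$.

Since $M(A)=M(I)\oplus M(Q)\oplus E$, the sequence $HP(I)\to HP(A)\to HP(Q)$ is not exact in the middle. ∎

## 6. Proof of Theorem D

Write $\sigma$ for the antipode. As in [KK], $Z$ is a left module and left comodule satisfying
$$(hz)_{(-1)}\otimes(hz)_{(0)}=h_{(1)}z_{(-1)}\sigma^{-1}(h_{(3)})\otimes h_{(2)}z_{(0)},\qquad z_{(-1)}z_{(0)}=z.$$
We first recall why both theories come from trace functors (compare [HKRS, HKS]).

**Module coalgebras.** On left $\mathcal H$-modules put $F(V)=k\otimes_{\mathcal H}(V\otimes Z)$ and
$$\tau(u\otimes v\otimes z)=v\otimes z_{(-1)}u\otimes z_{(0)}.$$
This is well defined. Indeed, it sends $h\cdot(u\otimes v\otimes z)$ to
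$$h_{(2)}\cdot\big(v\otimes z_{(-1)}\sigma^{-1}(h_{(3)})h_{(1)}u\otimes z_{(0)}\big),$$
whose class is $\varepsilon(h)\tau(u\otimes v\otimes z)$.

Coassociativity gives the second trace axiom. Stability gives $z_{(-1)}u\otimes z_{(0)}=z_{(-1)}\cdot(u\otimes z_{(0)})$. So a full rotation is the identity, which gives the first axiom.

Now pass to opposite categories on both sides. A module coalgebra becomes an algebra, and (a) becomes an extension with $I=C/K$ and $Q=K$. The complex $M(C)$ is built from the twisted Cartier–Hochschild and bar complexes of [KK], and computes their Hopf cyclic theory.

**Comodule algebras.** On right $\mathcal H$-comodules put $F(V)=V\,\Box_{\mathcal H}Z$ and
$$\tau(v\otimes u\otimes z)=u_{(0)}\otimes v\otimes u_{(1)}z.$$
Apply the coaction of $Z$ to the right side, and use the anti-Yetter–Drinfeld and cotensor conditions. The result is
$$u_{(0)}\otimes v_{(0)}\otimes u_{(1)}v_{(1)}u_{(4)}\sigma^{-1}(u_{(3)})\otimes u_{(2)}z=u_{(0)}\otimes v_{(0)}\otimes u_{(1)}v_{(1)}\otimes u_{(2)}z.$$
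So $\tau$ lands in the cotensor product. Successive rotations compose correctly because the action is associative. A full rotation sends $u\otimes z$ to $u_{(0)}\otimes u_{(1)}z=u\otimes z_{(-1)}z_{(0)}=u\otimes z$. Thus $F$ is a trace functor. It gives the theory of [HKRS] used in [KK, §7].

**Part 1.** The first sentence is Theorem A(3). If $C/K$ is projective or $J$ is injective, the extension splits and is therefore pure.

For any module $V$ there is a natural isomorphism
$$V_{\mathrm{triv}}\otimes\mathcal H\xrightarrow{\ \cong\ }V\otimes\mathcal H,\qquad v\otimes h\mapsto h_{(1)}v\otimes h_{(2)},\tag{10}$$
with inverse $v\otimes h\mapsto\sigma^{-1}(h_{(1)})v\otimes h_{(2)}$. Hence tensoring an acyclic complex on the right with a projective module gives a contractible complex. In particular, if $Z$ is projective then $F$ is exact, and every extension (a) is pure.

Finally, [KK] defines "co-projective" to mean projective as a comodule. Such a comodule $J$ is also injective. To see this, let $V\subset V'$ be finite-dimensional comodules. The comodule $J\otimes V^*$ is projective, because $-\otimes V^*$ has an exact right adjoint. So $J\otimes V'^*\to J\otimes V^*$ splits. Taking coinvariants shows that $\operatorname{Hom}^{\mathcal H}(V',J)\to\operatorname{Hom}^{\mathcal H}(V,J)$ is onto. Finite-dimensional comodules generate the category, so Baer's criterion applies.

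**Part 2.** The module $K$ is a summand of $C$, hence projective. By H-counitality the bar complex of $C/K$ is acyclic. By (10), its tensor product with $K$ is contractible. This is the hypothesis of Proposition 5.1 in the opposite category. So $E$ is acyclic, and $HH(E)$, $HC(E)$ and $HP(E)$ all vanish.

**Part 3.** Take $\mathcal H=Z=k$, so that all projectivity hypotheses hold. For (b), use the proof of Theorem C with $I$ and $Q$ both one-dimensional with zero multiplication. For (a), take the dual coalgebras. Their periodic cohomology has as its linear dual the periodic homology just considered, so exactness in the middle fails again. ∎

**Purity cannot be omitted.** Let $\operatorname{char}k=0$, let $\mathcal H=k[x]$ with $x$ primitive, and let $Z=k$. Let $A=kq\oplus ki$, with $q^2=q$, $qi=i$ and $iq=i^2=0$. Give it the coaction
$$q\mapsto q\otimes1+i\otimes x,\qquad i\mapsto i\otimes1.$$
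The ideal $J=ki$ has zero multiplication and trivial coaction, so $HP(J)=0$. Also $HP_0(A/J)\cong HC_0(A/J)=k$. But $F(A)=ki$ maps to zero in $F(A/J)$. Hence $HP_0(A)\to HP_0(A/J)$ is zero, and there is no six-term exact sequence.

**Other theories.** The cyclic theories for module algebras, for contramodule coefficients, and for quasi-Hopf algebras and Hopf algebroids are also defined by additive trace functors [HKS, KS]. Theorem A applies to them without change.
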